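\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\BC}{\mathbb C}
\newcommand{\SA}{\mathsf A}\newcommand{\SB}{\mathsf B}\newcommand{\SC}{\mathsf C}
\newcommand{\SD}{\mathsf D}\newcommand{\ST}{\mathsf T}\newcommand{\SQ}{\mathsf Q}
\newcommand{\su}{\mathsf u}\newcommand{\sv}{\mathsf v}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}\newcommand{\CM}{\mathcal M}\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}\newcommand{\CP}{\mathcal P}\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}\newcommand{\CT}{\mathcal T}\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}\newcommand{\CZ}{\mathcal Z}
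\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Bethe Ansatz and Simplicity of the Spectrum for All Cyclic Representations of the Lattice Sine-Gordon Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{N11} Niccoli stated that, in almost all self-adjoint cyclic representations of the lattice Sine-Gordon model, the transfer matrix has a simple spectrum described by polynomial solutions of a Baxter equation. We decide both questions for all complex parameters, including those at which the representation is reducible. i) A homogeneous Baxter equation with polynomial solutions exists exactly when the discriminant of the averaged monodromy matrix is a square. This fails for almost all representations, so the statement of \cite{N11} must be corrected. Whenever it fails, an inhomogeneous Baxter equation gives a complete Bethe ansatz, with the right multiplicities, and a $\SQ$-operator. ii) For three or more sites we give an explicit necessary and sufficient condition for an eigenvalue to be degenerate. The representations with degenerate spectrum form a set of pure codimension three, which the homogeneous untwisted chain meets for only finitely many values of its coupling.
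\end{abstract}

\tableofcontents

\section{Introduction}

At a root of unity the lattice Sine-Gordon (SG) model has finite-dimensional cyclic representations. Their spectrum was studied with Sklyanin's separation of variables (SOV) \cite{Sk} in \cite{NT,N10} in the untwisted case, and by Niccoli \cite{N11} in the twisted case. The main result of \cite{N11} is stated for almost all self-adjoint representations. We describe its two parts, the later work on each, and what is proved here.

{\bf Completeness of the Bethe ansatz}: According to \cite{N11}, every eigenvalue comes from a polynomial solution of a homogeneous Baxter equation. For the closely related $\tau_2$-model, Grosjean and Niccoli \cite{GN} later obtained such solutions on a subvariety of the self-adjoint representations. Xu et al.\ \cite{Xu} proposed an inhomogeneous equation for generic parameters, tested its completeness numerically, and gave constraints under which its extra term disappears. For generic open chains an inhomogeneous equation was proved complete in \cite{MNP}.

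We show that the discriminant $\Delta$ of the averaged monodromy matrix decides the matter. If $\Delta$ is a square, a homogeneous equation gives all the eigenvalues. If it is not, no homogeneous equation compatible with the quantum determinant gives even one (Theorem \ref{hom}). The second case is the generic one, also among the representations of \cite{N11}. Whenever $\Delta\not\equiv0$, the eigenvalues correspond one to one, with multiplicities, to the solutions of an inhomogeneous equation (Theorem \ref{inhom}). These solutions are the eigenvalues of a $\SQ$-operator, and they factorize the wave functions (Theorem \ref{states}). Every representation therefore has a Baxter equation which gives its whole spectrum.

{\bf Simplicity}: The spectrum is known to be simple for almost all parameters \cite{NT,N11,GN}. The hardest special values are the \emph{resonant} ones, where two zeros of the quantum determinant differ by a nontrivial power of the root of unity. There the representation can be a non-split extension. For $N\ge3$ sites we determine exactly which eigenvalues are degenerate, with no condition on the parameters (Theorems \ref{simple} and \ref{explicit}). At a resonance the answer compares two cyclic orders on the zeros of the quantum determinant: their order along the chain and their order in the spectral plane.

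Three limits of these results should be stated. We do not discuss simplicity for $N\le2$, where the problem concerns a single $p\times p$ matrix. We construct no $\SQ$-operator when $\Delta\equiv0$. We find the dimension of every generalized eigenspace, but that of a degenerate eigenspace only when the transfer matrix is diagonalizable, as it is in all the representations of \cite{N11}.

\subsection{Methodological aim}

SOV breaks down at special parameters, and we do not try to repair it there. We regard the space of states as a module over the ring of the functional equation, with all parameters left variable. This ring is a complete intersection, and the module is Cohen--Macaulay of rank one. By a theorem of Grothendieck \cite{SGA}, every degeneracy is then a limit of degeneracies which occur in codimension at most three. In that range ordinary SOV and dimension counts suffice.

The comparison of a space of states with the regular representation of the algebra of conserved charges comes from Mukhin, Tarasov and Varchenko \cite{MTV}. The geometric picture was suggested by work on opers in positive characteristic \cite{BT} and on the Poincar\'e sheaf \cite{Ar}, though we use no result of these two papers.

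\subsection{Organization of the paper}

Section 2 defines the model and the cyclic Baxter matrices. Section 3 treats the average values and SOV. Section 4 contains the theorems. Appendix A gives three dimension estimates, and Appendix B proves the explicit form of the degeneracy criterion.

\section{Lattice SG quantum model}

\subsection{Definitions and first properties}

Let $q$ be a primitive root of unity of odd order $p\ge3$, and put $q^{1/2}=q^{(p+1)/2}$. At site $n$ the operators $\su_n,\sv_n$ on $\BC^p$ are $u_n$ and $v_n$ times the clock and shift matrices, so that $\su_n\sv_n=q\sv_n\su_n$. With $\la_n=\la/\xi_n$, the Lax operator is
\begin{equation}
L_n(\la)=\frac{\kappa_n}{i}\begin{pmatrix}
i\su_n(q^{-\frac12}\kappa_n\sv_n+q^{\frac12}\kappa_n^{-1}\sv_n^{-1})&\la_n\sv_n-\la_n^{-1}\sv_n^{-1}\\
\la_n\sv_n^{-1}-\la_n^{-1}\sv_n&i\su_n^{-1}(q^{\frac12}\kappa_n^{-1}\sv_n+q^{-\frac12}\kappa_n\sv_n^{-1})
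\end{pmatrix}.
\end{equation}
We allow a diagonal twist in the monodromy matrix and the transfer matrix:
\begin{equation}
\begin{pmatrix}\SA&\SB\\ \SC&\SD\end{pmatrix}=\diag(\gamma_1,\gamma_2)\,L_N\cdots L_1,\qquad \ST=\SA+\SD .
\end{equation}
The parameters $x=(\kappa,\xi,u,v,\gamma)$ range over the whole torus $\CP=(\BC^*)^{4N+2}$. In \cite{N11} one has $\gamma_1=\gamma_2=1$, $|u_n|=|v_n|=1$ and $\kappa_n^2,\xi_n^2$ real, with a sign condition which makes $\ST(\la)$ self-adjoint for real $\la$.

Put $m=\lfloor N/2\rfloor$. Put $g=N$ for $N$ odd and $g=N-1$ for $N$ even. We write $z=\la^2$, $\La=\la^p$ and $Z=\La^2$. The following facts are standard \cite{NT,N11}.

The monodromy matrix satisfies the six-vertex Yang--Baxter relations, so each of $\SA,\SB,\SC,\SD,\ST$ is a commuting family. The entries $\SA,\SD$ are even Laurent polynomials in $\la$ with exponents in $[-2m,2m]$, and $\SB,\SC$ are odd with exponents in $[-g,g]$. The quantum determinant $\SA(\la)\SD(\la/q)-\SB(\la)\SC(\la/q)$ is the scalar
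\begin{equation}
\delta(\la)=\gamma_1\gamma_2\prod_{j=1}^{2N}\delta_j(\la),\qquad
\delta_{2n-1}=1+q\kappa_n^2\la_n^{-2},\quad \delta_{2n}=1+q^{-1}\kappa_n^2\la_n^2 .
\end{equation}
For $N$ even, the charge $\Theta=\prod_n\sv_n^{(-1)^{n+1}}$ commutes with $\SA,\SD$ and $q$-commutes with $\SB,\SC$. The coefficients of $\la^{\pm N}$ in $\SA$ and $\SD$ are then $\gamma_1\Theta^{\mp1}$ and $\gamma_2\Theta^{\pm1}$, times $\prod_n(\kappa_n\xi_n^{\mp1}/i)$.

For $N$ odd let $\CR$ be the whole space of states. For $N$ even let it be the eigenspace of $\Theta$ with eigenvalue $\theta=\prod_nv_n^{(-1)^{n+1}}$. The other sectors are obtained by $v_1\to q^kv_1$. In both cases $\dim\CR=p^g$. All spectral statements refer to the family $\ST(\la)$ on $\CR$. An eigenvalue is \emph{degenerate} if its joint eigenspace has dimension at least two. The spectrum is \emph{simple} if no eigenvalue is degenerate.

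The eigenvalues lie in the affine space $\CT_x$ of even Laurent polynomials with exponents in $[-2m,2m]$, whose two extreme coefficients are, for $N$ even, those of $\ST$. The free part $t^\circ$ of $t\in\CT_x$ involves $g$ consecutive powers of $z$. It identifies $\CT_x$ with $\BC^g$.

Conjugation by $\sigma_1$ inverts $\su_n,\sv_n$ and exchanges $\gamma_1,\gamma_2$. Hence every statement about $(\SA,\SB)$ also holds for $(\SD,\SC)$.

\subsection{Cyclic Baxter matrices}

The \emph{string} of $\la\ne0$ is the set $\{q^k\la\}$. The average of $f$ is $\av f(\La)=\prod_{k=0}^{p-1}f(q^k\la)$. Define
\begin{equation}
\psi(\la)=\begin{pmatrix}t(\la)&-\delta(\la)\\1&0\end{pmatrix},\qquad
\Psi_t(\la)=\psi(q^{p-1}\la)\cdots\psi(q\la)\psi(\la),
\end{equation}
and put $\Phi_t=\tr\Psi_t$ and $\tau_t(\la)=\Psi_t(q\la)_{21}$. The trace $\Phi_t$ depends only on $Z$. For numbers $a_k,d_k$, $k\in\mathbb Z_p$, with $a_kd_{k-1}=\delta(q^k\la)$, let $D$ be the $p\times p$ matrix
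\begin{equation}\label{D}
(Df)_k=t(q^k\la)f_k-a_kf_{k-1}-d_kf_{k+1}.
\end{equation}

\begin{lem}\label{cyc}
a) $\det D=\Phi_t-\prod a_k-\prod d_k$. The principal minor omitting the index $k$ is $\tau_t(q^k\la)$.

b) If $\prod d_k\neq0$, then $\ker D\cong\ker(\Psi_t(\la)-\prod d_k)$.

c) If $\tau_t$ vanishes on the string of $\la$, then $\Psi_t(\la)$ is scalar. The converse holds if the scalar is not zero.
\end{lem}

\begin{proof}
a) The two $p$-cycles contribute $-\prod a_k-\prod d_k$. The other contributing permutations are products of disjoint transpositions of neighbours. A fixed point $k$ has weight $t(q^k\la)$ and a pair $\{k-1,k\}$ has weight $-\delta(q^k\la)$. The resulting sum is the expansion of $\tr\Psi_t$. The minors follow from the three-term recursion for tridiagonal determinants.

b) The numbers $h_k=f_k\prod_{0\le j<k}d_j$ satisfy $h_{k+1}=t(q^k\la)h_k-\delta(q^k\la)h_{k-1}$ and $h_{k+p}=h_k\prod d_j$.

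c) The off-diagonal entries of $\Psi_t(\la)$ are $\tau_t(\la/q)$ and $-\delta(\la)\tau_t(\la)$, so $\Psi_t$ is diagonal on the string. The $(2,1)$ entry of $\psi(\la)\Psi_t(\la)=\Psi_t(q\la)\psi(\la)$ gives $\Psi_t(\la)_{11}=\Psi_t(q\la)_{22}$. The difference of the diagonal entries thus changes sign at each step, and it vanishes because $p$ is odd. Conversely, if $\Psi_t(\la)$ is invertible, all the $\Psi_t(q^k\la)$ are conjugate.
\end{proof}

\section{Cyclic SOV representations}

\subsection{Central elements: Average values}

We use one result on averages, due to Tarasov \cite{Ta} and stated for the SG model in \cite{NT,N11}. It is a polynomial identity, so it holds on all of $\CP$. Write $K_n,X_n,U_n,V_n$ for the $p$-th powers of $\kappa_n,\xi_n,u_n,v_n$, and put $\iota=i^{-p}$.

\begin{propn}
The averages $\CA,\CB,\CC,\CD$ of $\SA,\SB,\SC,\SD$ are scalars. They are the entries of $\CM=\diag(\gamma_1^p,\gamma_2^p)\mathcal L_N\cdots\mathcal L_1$, where, omitting the site index,
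\[
\mathcal L=\begin{pmatrix}U(K^2V+V^{-1})&\iota K(\La V/X-X/\La V)\\ \iota K(\La/XV-XV/\La)&U^{-1}(K^2V^{-1}+V)\end{pmatrix}.
\]
\end{propn}

As in \cite{FV}, this Lax matrix splits into two factors:
\[
\mathcal L=\begin{pmatrix}U/V&\iota KV\La/X\\ \iota K\La/VX&V/U\end{pmatrix}
\begin{pmatrix}1&-\iota KX/U\La\\-\iota KXU/\La&1\end{pmatrix}.
\]
Moving all constant diagonal factors to the left, we obtain
\begin{equation}\label{fact}
\CM=G\,\varphi_{2N}\cdots\varphi_1,\qquad
\varphi_j=1+\La^{(-1)^j}\begin{pmatrix}0&b_j\\c_j&0\end{pmatrix},\qquad \det\varphi_j=\av{\delta_j},
\end{equation}
with $G$ diagonal. The monomial map $x\mapsto(G,b,c)$ is a finite unramified covering of $(\BC^*)^{4N+2}$. Indeed, up to finitely many choices, the products $b_jc_j$ determine $K_n,X_n$, then $b_1,b_2,b_3,\dots$ determine $U_1,V_1,U_2,\dots$, and then $G$ determines $\gamma$.

Put $H=\tr\CM$ and $\Delta=H^2-4\av\delta$. The matrix $\CM$ lies in a vector space $\mathbb M$ of dimension $4N+2$, defined by the parities and degrees of its entries. Its coefficients of $\La^{\pm N}$ are invertible. Regard
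\[
\alpha=\La^{2m}(\CA-\CD),\qquad \beta_+=\La^g\CB,\qquad\beta_-=\La^g\CC
\]
as binary forms in $Z$ of degrees $2m,g,g$. Then
\begin{equation}\label{mum}
\La^{2N}\Delta=\alpha^2+4Z\beta_+\beta_-\quad(N\text{ even}),\qquad
\La^{2N}\Delta=Z\alpha^2+4\beta_+\beta_-\quad(N\text{ odd}).
\end{equation}
A common zero of $\alpha,\beta_+,\beta_-$ is a \emph{scalar point} of $\CM$. Let $s(\CM)$ be their number, with multiplicity. The points $Z=0,\infty$ can be scalar points only for $N$ even.

The \emph{rotations} of $\CM$ are $\CM^{(j)}=P_j\CM P_j^{-1}$, where $P_j=\varphi_j\cdots\varphi_1$ and $0\le j<2N$. They are products of the same kind as \eqref{fact}. A scalar point at which the matrix is not zero is shared by all rotations. This includes $0$ and $\infty$, because $P_j$ has invertible extreme coefficients.

We call $\beta_\pm$ \emph{separating} if it has $g$ simple zeros in $\BC^*$.

\begin{lem}\label{codim}
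a) If the greatest common divisor of the entries of $\CM$ has degree $k$ in $Z$, the fibre of $\CP\to\mathbb M$ over $\CM$ has dimension at most $k$. In particular this map is dominant.

b) For $s_0\le N$, the set $s(\CM)\ge s_0$ has codimension at least $2s_0$ in $\CP$.

c) Let $N\ge3$. Outside a set of codimension at least four, the following holds whenever $\CM$ has a scalar point in $\BC^*$. One of $\beta_\pm$ is separating. If the scalar is not zero, then $\beta_+$ is separating and coprime to $\CA$, or $\beta_-$ is separating and coprime to $\CD$.
\end{lem}

\begin{proof}
a) The determinant fixes the products $b_jc_j$ up to finitely many choices. Then $\varphi_1$ is determined by its kernel at a zero $\La_1$ of its determinant. If $\CM(\La_1)\ne0$, this is the kernel of $\CM(\La_1)$. Otherwise there is one parameter, and for all but at most one of its values the common divisor of $\CM\varphi_1^{-1}$ has smaller degree. This degree never increases. Now repeat with $\varphi_2,\varphi_3,\dots$

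b) Suppose $k\le s_0$. In $\mathbb M$, each of the $k$ zeros imposes four linear conditions, each of the other $s_0-k$ scalar points imposes three, and each point has one free position. The codimension is $2s_0+k$. For $k>s_0$ it is at least $3k$. Apply a).

c) By b) we may assume $s=1$. Fix the scalar point $Z_0$ and $\CA,\CD$. In $\mathbb M$ the forms $\beta_+$ and $\beta_-$ are then independent arbitrary multiples of $Z-Z_0$. Failure of the assertion is a proper closed condition on each of them, which adds two to the count in b).
\end{proof}

Call a tangent vector to $\CP$ \emph{admissible} if it fixes $\kappa_n,\xi_n,\gamma_1\gamma_2$ and, for $N$ even, also $\gamma_1,\theta$. Such vectors form a space of dimension $2g+1$. They fix $\delta$ and $\CT_x$, and they move only the $g$ central coefficients of $H$.

\begin{lem}\label{diff}
If some rotation of $\CM$ has no scalar point, $dH$ has rank $g$ on the admissible vectors. If $s(\CM)=1$ and the scalar point is $Z=0$, the image of $dH$ is the hyperplane where the lowest of the $g$ coefficients vanishes.
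\end{lem}

\begin{proof}
The argument is the same for every rotation, so we write it for $\CM$. In both cases $\CM$ vanishes nowhere. An admissible vector with $\dot\CM=0$ fixes the kernel of $\CM(\La_1)$, hence $\varphi_1$, and successively all the factors. So the vector is zero.

Suppose now that $\dot H=0$, so $\dot\Delta=0$. By \eqref{mum},
\[
\hat\alpha\,\alpha'+2(\beta_-\dot\beta_++\beta_+\dot\beta_-)=0 ,
\]
where $(\hat\alpha,\alpha')=(\alpha,\dot\alpha/Z)$ for $N$ even and $(Z\alpha,\dot\alpha)$ for $N$ odd. Thus $(\alpha',\dot\beta_+,\dot\beta_-)$ is a section of the kernel of a map $\CO(g-1)\oplus\CO(g)^2\to\CO(2g)$ on $\mathbb P^1$, whose image is $\CO(2g-s)$. This kernel has rank two and degree $g-1+s$. Its two summands have degree at most $g$, hence at least $-1$. It therefore has $g+1+s$ independent sections, and $dH$ has rank at least $g-s$.

In the second case \eqref{mum} gives $\La^{2N}\dot\Delta=O(Z^2)$ for every admissible vector. Since $\dot\Delta=2H\dot H$ and $\La^NH\ne0$ at $Z=0$, the image lies in the stated hyperplane.
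\end{proof}

\subsection{Separation of variables}

The next lemma is Sklyanin's construction \cite{Sk,GIPS,NT}, under the hypotheses that we shall need.

\begin{lem}\label{sov}
Let $\beta_+$ be separating, with zeros $\La_1^2,\dots,\La_g^2$, and let $t\in\CT_x$.

a) If $t$ is a degenerate eigenvalue, then $\tau_t$ vanishes on one of the strings $\la^p=\La_r$.

b) If all $\CA(\La_r)\ne0$, the eigenspace of $t$ is isomorphic to $\bigotimes_r\ker\big(\Psi_t(\eta_r)-\CD(\La_r)\big)$ when all $\CD(\La_r)\neq0$, where $\eta_r^p=\La_r$. Without the condition on $\CD$ it is $\bigotimes_r\ker D_r$, where $D_r$ is a matrix \eqref{D} on the $r$-th string with $\prod a_k=\CA(\La_r)$ and $\prod d_k=\CD(\La_r)$.
\end{lem}

\begin{proof}
For each of the $p^g$ tuples $\eta$ with $\eta_r^p=\La_r$, let $\ell_\eta\subset\CR^*$ consist of the covectors killed by all $\SB(\eta_r)$. Fix $\la_*$ with $\SB(\la_*)$ invertible. The commuting operators $\SB(\la)\SB(\la_*)^{-1}$ preserve $\CR$. By interpolation they act on $\ell_\eta$ as a nonzero constant times $\prod_r(\la/\eta_r-\eta_r/\la)$, so the $\ell_\eta$ are independent. A common eigencovector lies in one of them, because $\CB(\La_r)=0$.

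With $[w]=w-w^{-1}$, the Yang--Baxter relations include
\begin{align*}
[q\la/\mu]\,\SB(\la)\SA(\mu)&=[\la/\mu]\,\SA(\mu)\SB(\la)+[q]\,\SB(\mu)\SA(\la),\\
[q\mu/\la]\,\SB(\la)\SD(\mu)&=[\mu/\la]\,\SD(\mu)\SB(\la)+[q]\,\SB(\mu)\SD(\la).
\end{align*}
Hence $\SA(\eta_r)$ and $\SD(\eta_r)$ map $\ell_\eta$ to the spaces with $\eta_r$ replaced by $\eta_r/q$ and $q\eta_r$. If all $\CA(\La_r)\ne0$, the first maps are invertible, so every $\ell_\eta$ is nonzero. Such parameters are dense by Lemma \ref{codim}a), so by semicontinuity $\ell_\eta\ne0$ in general. Thus the $\ell_\eta$ are lines, spanned by a basis $\langle\eta|$ of $\CR^*$.

By interpolation, $|f\rangle$ is an eigenvector for $t$ if and only if $\langle\eta|\ST(\eta_r)-t(\eta_r)|f\rangle=0$ for all $\eta$ and $r$. In each variable $\eta_r$ this is a system \eqref{D}. The relation $a_kd_{k-1}=\delta$ is the quantum determinant.

a) Suppose there is $\eta^0$ with $\tau_t(\eta^0_r)\ne0$ for all $r$. By Lemma \ref{cyc}a), applied to one variable after another, $\langle\eta^0|f\rangle=0$ forces $f=0$. So $t$ is not degenerate.

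b) The operators $\SA(\la)$ commute. We can therefore normalize the basis so that the coefficient $a_k$ in the $r$-th system is a fixed $p$-th root of $\CA(\La_r)$. That system is then independent of the other variables, and $\prod d_k=\av\delta/\CA=\CD$ at $\La_r$. This gives the second description, and Lemma \ref{cyc}b) gives the first.
\end{proof}

\section{Characterization of the $\ST$-spectrum}

\subsection{$\ST$-eigenvalues as solutions of a functional equation}

For $t\in\CT_x$, the function $\La^{g-1}(\Phi_t-H)$ is a polynomial in $Z$ of degree at most $g-1$. For $N$ odd this follows by counting degrees. For $N$ even the extreme coefficients of $\Phi_t$ and $H$ agree. To see this, apply Lemma \ref{cyc}a) to the extreme terms, taking for $a_k,d_k$ those of $\SA,\SD$. Then $D$ kills $(1,\dots,1)$.

So $\Phi_t=H$ is a system of $g$ equations. It defines a scheme $\CX\subset\CP\times\BC^g$. Let $\CO_x$ be the coordinate ring of its fibre over $x$.

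The equation goes back to \cite{BBP}. For the generic $\tau_2$-model it characterizes the spectrum \cite{GIPS,GN}. The passage to all parameters by B\'ezout's theorem and continuity was used for the periodic clock chain in \cite{LLB}. We include the SG version because everything below rests on it.

\begin{thm}\label{fe}
For every $x\in\CP$, the eigenvalues of $\ST$ are the solutions $t\in\CT_x$ of $\Phi_t=H$. The dimension of a generalized eigenspace is the multiplicity of the solution. The scheme $\CX$ is a reduced complete intersection, finite and flat of degree $p^g$ over $\CP$, and $\Phi_\ST=H$ holds as an operator identity.
\end{thm}

\begin{proof}
The equations have degree $p$ in $t^\circ$. Their parts of top degree are the coefficients of $\av{t^\circ}$, which vanish together only for $t^\circ=0$. These parts form a regular sequence with constant coefficients. Hence $\CO(\CX)$ is free of rank $p^g$ over $\CO(\CP)$, and
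\begin{equation}\label{low}
\text{no nonzero polynomial in $t^\circ$ of degree less than $p$ vanishes in $\CO_x$.}
\end{equation}
For fixed $\delta$ and $\CT_x$, the general fibre of $t\mapsto\Phi_t$ is reduced. By Lemmas \ref{codim} and \ref{diff}, the system therefore has $p^g$ distinct solutions for general $x$. So $\CX$, being flat over $\CP$, is reduced.

For general $x$, Lemmas \ref{sov}b) and \ref{cyc}a) show that each solution is an eigenvalue. As $\dim\CR=p^g$, the space $\CR$ is then the regular representation of $\CO_x$. By continuity $\Phi_\ST=H$ for all $x$. Likewise each linear combination of the coefficients of $\ST$ has the same characteristic polynomial on $\CR$ as on $\CO_x$.
\end{proof}

\subsection{Construction of Baxter equation solutions}

Consider first the homogeneous equation, with the usual condition on its coefficients:
\begin{gather}
t(\la)Q(\la)=a(\la)Q(\la/q)+d(\la)Q(q\la),\label{tq}\\
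a(\la)\,d(\la/q)=\delta(\la).\label{ad}
\end{gather}
From now on $D(\la)$ is the matrix \eqref{D} with $a_k=a(q^k\la)$ and $d_k=d(q^k\la)$.

\begin{thm}\label{hom}
For every $x\in\CP$ the following are equivalent.

i) $\Delta$ is a square in $\BC[\La^{\pm1}]$.

ii) For some rational $a,d$ satisfying \eqref{ad} and some eigenvalue $t$, equation \eqref{tq} has a nonzero rational solution.

iii) For some Laurent polynomials $a,d$ satisfying \eqref{ad}, the eigenvalues are exactly the $t\in\CT_x$ for which \eqref{tq} has a nonzero polynomial solution.

If moreover $\Delta\not\equiv0$, this solution is unique up to a factor rational in $\La$.
\end{thm}

\begin{proof}
Clearly iii) implies ii). Under ii) we have $\det D=0$, so $H=\av a+\av d$ and $\Delta=(\av a-\av d)^2$.

Under i) the eigenvalues $y_\pm$ of $\CM$ are Laurent polynomials with $y_+y_-=\av\delta$. Since $\av{\la-c}=\La-c^p$, there is a divisor $a$ of $\delta$ with $\av a=y_+$. Define $d$ by \eqref{ad}. The difference of the two sides of \eqref{tq} is a $\BC[\La^{\pm1}]$-linear operator on $\BC[\la^{\pm1}]$. Its determinant is $\det D=\Phi_t-H$, so iii) follows from Theorem \ref{fe}. If its kernel has rank two, $\Psi_t$ is identically scalar by Lemma \ref{cyc}b), and $\Delta\equiv0$.
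\end{proof}

\begin{propn}\label{rigid}
a) Among the parameters with $\gamma_1=\gamma_2=1$, those for which $\Delta$ is a square form a proper closed subset.

b) Let $N\ge3$, and let $\ST$ have $p^g$ distinct eigenvalues. Suppose that, for fixed rational $a,d$, equation \eqref{tq} has a nonzero rational solution for every eigenvalue. Then \eqref{ad} holds.
\end{propn}

\begin{proof}
a) Squares of bounded degree form a closed set. If $\Delta$ is a square, $y_+$ is a divisor of $\av\delta$ whose top term is an eigenvalue of the top term of $\CM$. For fixed $\kappa,\xi,v$ this leaves finitely many possible $H$. But when all $U_n=U$, the Laurent polynomial $H$ contains the term $U^N\prod_n(K_n^2V_n+V_n^{-1})$, so in general it is not constant in $U$.

b) Put $\delta'(\la)=a(\la)d(\la/q)$, define $\Phi'_t$ from $\delta'$, and fix a general $\la$. The polynomial $\Phi'_t-\av a-\av d-\Phi_t+H$ has degree at most $p-2$ in $t^\circ$. It vanishes in the reduced ring $\CO_x$, so it is zero by \eqref{low}. Its part of degree $p-2$ gives
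\[
\sum_k(\delta'-\delta)(q^k\la)\prod_{j\ne k-1,k}t^\circ(q^j\la)=0 .
\]
As $g\ge3$, we can choose $t^\circ$ vanishing at $\la$ and $\la/q$ and nowhere else on the string. Hence $\delta'=\delta$.
\end{proof}

{\bf Remark 1.} The parameters of \cite{N11} are Zariski dense in the set $\gamma_1=\gamma_2=1$. By Corollary \ref{homog} below, taken with real $\kappa$, the general point of this set has $p^g$ distinct eigenvalues. So for $N\ge3$, Theorem 2 of \cite{N11} fails for almost all its parameters, whatever rational coefficients are used. The coefficients chosen there have averages $\CA$ and $\CD$, which is incompatible with \eqref{ad} unless $\CB\CC=0$. The gauge used later in \cite{GN} does respect the quantum determinant.

\medskip
We turn to the inhomogeneous equation, whose form is that of \cite{Xu}. Let $z_j$ be the zero of $\delta_j$ in the variable $z$. Choose $J\subset\{1,\dots,2N\}$ such that $z_j^p\ne z_k^p$ whenever $j\in J$ and $k\notin J$. The empty set is always allowed. For $\mu\in\BC^*$ put
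\begin{equation}
a(\la)=\mu\,\la^{1-g}\prod_{j\in J}(\la^2-z_j),\qquad d(\la)=\frac{\delta(q\la)}{a(q\la)},\qquad F=H-\av a-\av d .
\end{equation}

\begin{thm}\label{inhom}
Let $x\in\CP$ and $\Delta\not\equiv0$. For all but finitely many $\mu$ the following holds. A function $t\in\CT_x$ is an eigenvalue if and only if
\begin{equation}\label{itq}
t(\la)Q(\la)=a(\la)Q(\la/q)+d(\la)Q(q\la)+F(\La)
\end{equation}
has an even Laurent polynomial solution which vanishes on no complete string. This solution is unique and equals
\begin{equation}\label{Q}
Q_t(\la)=\sum_k\big(\adj D(\la)\big)_{0k}.
\end{equation}
The multiplicity of $(t,Q_t)$ as a solution of \eqref{itq} is the dimension of the generalized eigenspace of $t$. Moreover, $F$ has at least $g$ distinct zeros in $Z\in\BC^*$.
\end{thm}

\begin{proof}
\emph{The zeros of $F$.} Write $a=\mu\bar a$, and let $y_\pm$ be the eigenvalues of $\CM$. Then
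\[
F=-\frac{(y_+-\av a)(y_--\av a)}{\av a},
\]
so the curve $F=0$ has the branches $\mu^p=y_\pm/\av{\bar a}$. It contains no line $\La=\mathrm{const}$, because $\av a$ and $\av d$ are coprime. Since $\Delta$ is even in $\La$, the functions $y_\pm/\av{\bar a}$ are meromorphic at $\La=0$. They have there a pole of order $N+1-g$, which is $1$ or $2$.

For general $\mu$ the zeros of $F$ avoid those of $\Delta\av\delta$, and $\mu^p$ is not a critical value of $y_\pm/\av{\bar a}$. So these zeros are simple. The lowest power of $Z$ in $F$ is $Z^{-m-1}$, coming from $\av d$. The top exponents of $\av a$ and $\av d$ add up to $N$, so that of $F$ is at least $m$. Hence $F$ has at least $2m+1\ge g$ zeros.

\emph{Construction.} Let $t$ be an eigenvalue, and let $\mathbf 1=(1,\dots,1)$. Then $\det D=F$, and the vector $(Q_t(q^k\la))_k$ is $(\adj D)\mathbf 1$. So \eqref{itq} holds. It remains to show that this vector vanishes at only finitely many points $(\La,\mu)$. All such points lie on $F=0$.

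Otherwise the vector vanishes on a component of that curve, hence on a branch near $\La=0$ and on all its analytic continuations. As $p$ is odd, a turn around $\La=0$ multiplies $\mu$ by a primitive $p$-th root of unity. The change $\mu\to q\mu$ conjugates $D$ by $\diag(q^k)$. So on this branch $\adj D$ kills all the vectors $(q^{jk})_k$, and $\adj D=0$. By Lemma \ref{cyc} this gives $\tau_t\equiv0$ and then $\Delta\equiv0$, a contradiction.

\emph{Converse and uniqueness.} Let $Q$ solve \eqref{itq} and vanish on no string. Then $\det D\cdot(Q(q^k\la))_k=F\,(\adj D)\mathbf 1$. The $Q(q^k\la)$ generate the unit ideal of $\BC[\la^{\pm1}]$, so $F$ divides $\det D-F=\Phi_t-H$. The latter involves only $g$ consecutive powers of $Z$, so it is zero. Thus $t$ is an eigenvalue and $Q=Q_t$.

Both directions remain valid when the coefficients of $t$ and $Q$ lie in a local Artinian $\BC$-algebra, the string condition being imposed modulo its maximal ideal. The two schemes of solutions are therefore isomorphic, and Theorem \ref{fe} gives the multiplicities.
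\end{proof}

\subsection{The $\SQ$-operator and the $\ST$-eigenstates}

Keep the hypotheses of Theorem \ref{inhom}, and define $\SQ(\la)$ by replacing $t$ with $\ST$ in \eqref{Q}. Choose $g$ distinct zeros $\La_r^2$ of $F$, and let $\eta$ run over the tuples with $\eta_r^p=\La_r$. The idea of generating an SOV basis with the conserved charges is due to Maillet and Niccoli \cite{MN}.

\begin{thm}\label{states}
The operators $\SQ(\la)$ commute with each other and with $\ST$. They satisfy \eqref{itq} and have eigenvalues $Q_t(\la)$. Let $n$ be the largest dimension of an eigenspace, and let $\langle S_1|,\dots,\langle S_n|$ be general covectors. Then the covectors $\langle i,\eta|=\langle S_i|\prod_r\SQ(\eta_r)$ span $\CR^*$, and every eigenstate is determined by its wave function
\begin{equation}\label{wave}
\langle i,\eta|t\rangle=\langle S_i|t\rangle\prod_{r=1}^gQ_t(\eta_r).
\end{equation}
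If the spectrum is simple, these covectors form a basis.
\end{thm}

\begin{proof}
The first assertions follow from $\Phi_\ST=H$. Consider the span of the elements $\prod_rQ_t(\eta_r)$ in $\CO_x$. By \eqref{itq} it is stable under multiplication by the coefficients of $t$, since these are affine functions of $t(\eta_1),\dots,t(\eta_g)$. So it is an ideal. It lies in no maximal ideal, since no $Q_t$ vanishes on a string. Hence it is all of $\CO_x$. By Nakayama's lemma, $n$ general covectors generate $\CR^*$ over $\CO_x$.
\end{proof}

\subsection{Simplicity of the $\ST$-spectrum}

In this subsection and in the appendices $N\ge3$. Let $\CS\subset\CX$ be the set of pairs $(x,t)$ satisfying:
\begin{itemize}
\item[(I)] for some $\la\ne0$, both $\CM(\La)$ and $\Psi_t(\la)$ are nonzero scalar matrices.
\end{itemize}

\begin{thm}\label{simple}
For every $x\in\CP$, an eigenvalue $t$ is degenerate if and only if $(x,t)$ lies in the closure $\overline\CS$.
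\end{thm}

The proof uses two lemmas. For $N$ even, let $t_1$ and $\Phi_1$ be the coefficients of $z$ in $\la^Nt$ and of $Z$ in $\La^N\Phi_t$. The first lemma is proved in Appendix A.

\begin{lem}\label{small}
The set $\CS$ has codimension at least three in $\CX$. The following sets have codimension at least four.

$\CX_1$: for some $\la\neq0$, $\CM(\La)=0$ and $\tau_t$ vanishes on the string of $\la$, and every rotation of $\CM$ vanishes somewhere in $\BC^*$.

$\CX_2$: $Z=0$ is a scalar point and $\partial\Phi_1/\partial t_1=0$, or the same holds at $Z=\infty$.
\end{lem}

\begin{lem}\label{count}
Let $\CZ$ be a locally closed analytic set of triples $(x,t,Z)$, whose components have codimension at most six in $\CP\times\BC^g\times\BC$. Suppose that at each point of $\CZ$ the polynomial $\La^{g-1}(\Phi_t-H)$ has a multiple zero at $Z$. Then each component of $\CZ\cap(\CX\times\BC)$ has dimension at least $\dim\CX-3$.
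\end{lem}

\begin{proof}
On $\CZ$ the polynomial vanishes as soon as its $g-2$ highest coefficients do. The dimension is therefore at least $\dim\CP+g+1-6-(g-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
\emph{Step 1: reduction to codimension three.} By Theorem \ref{fe}, $\mathcal F=\CO(\CP)\otimes\CR^*$ is a module over $\CO(\CX)$, of rank one on every component. It is free over $\CO(\CP)$, hence maximal Cohen--Macaulay. Its fibre at $(x,t)$ is dual to the eigenspace of $t$. So the set $\CY$ of degenerate pairs is the closed set where $\mathcal F$ is not locally free.

By the Auslander--Buchsbaum formula, $\CY$ contains no smooth point of $\CX$. Next we use Grothendieck's theorem \cite[Exp.~XI, Th.~3.13(ii)]{SGA}: \emph{on the punctured spectrum of a Noetherian local complete intersection of dimension at least four, every line bundle is trivial.} Suppose a component of $\CY$ had codimension at least four, and localize at its generic point. Then $\mathcal F$ is trivial on the punctured spectrum. Both $\mathcal F$ and the ring have depth at least two, so they equal their modules of sections there, and $\mathcal F$ is free. This is a contradiction. Thus every component of $\CY$ has codimension at most three.

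\emph{Step 2: $\CY\subset\overline\CS$.} Let $(x,t)$ be a general point of a component of $\CY$. It avoids the sets of codimension four in Lemmas \ref{codim} and \ref{small}. Since $\CX$ is singular there, Lemma \ref{diff} shows that every rotation of $\CM$ has a scalar point. Hence $s(\CM)=1$.

Suppose the scalar point is $0$ or $\infty$. The admissible directions give a hyperplane in the image of $d(\Phi_t-H)$. As $(x,t)\notin\CX_2$, a variation of $t$ gives the remaining direction. Then $\CX$ is smooth, which is excluded.

So the scalar point is in $\BC^*$, and by Lemma \ref{codim}c) we may assume that $\beta_+$ is separating. By Lemma \ref{sov}a), $\tau_t$ vanishes on the string of some $\la$ with $\CB(\La)=0$. Then $\Psi_t(\la)$ is scalar, so its discriminant $\Delta=(\CA-\CD)^2+4\CB\CC$ has a multiple zero at $\La$. As the zero of $\CB$ is simple, $\CM(\La)$ is scalar.

If $\CM(\La)=0$, then $\CM$ has no other scalar point, so the scalar points of all rotations are zeros of them. This would put $(x,t)$ in $\CX_1$. Hence the scalar is not zero, and $(x,t)\in\CS$.

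\emph{Step 3: $\CS\subset\CY$.} The triples for which $\CM$ and $\Psi_t$ are the same nonzero scalar are locally defined by six equations. At such a triple both discriminants have a multiple zero, hence so has $\Phi_t-H$. By Lemma \ref{count}, each component of the set of these triples over $\CX$ has dimension at least $\dim\CX-3$.

By Lemma \ref{codim}b) with $s_0=3$, a general point of such a component has finitely many scalar points. Its image in $\CX$ thus has codimension at most three. So Lemma \ref{codim}c) applies at a general point, and Lemma \ref{sov}b) gives the eigenspace as $\bigotimes_r\ker D_r$. Every factor is nonzero, and the factor at the scalar point has dimension two by Lemma \ref{cyc}b). Since $\CY$ is closed, it contains $\overline\CS$.
\end{proof}

We now describe $\overline\CS$ explicitly. In a limit of condition (I), the point $\la$ may tend to a string containing zeros of $\delta$, or to $0$ or $\infty$.

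{\bf Resonant points.} Let $\delta(\la_0)=0$, and let $I$ be the set of $j$ such that $\delta_j$ vanishes on the string of $\la_0$. Consider two cyclic words, evaluated at $\la_0$:
\[
\varphi_1,\dots,\varphi_{2N},G\qquad\text{and}\qquad\psi(\la),\psi(q\la),\dots,\psi(q^{p-1}\la).
\]
Each $j\in I$ is carried by one letter of each word: by $\varphi_j$, and by the $\psi(q^k\la)$ with $\delta_j(q^k\la_0)=0$. Letters which carry an index have rank one, and the others are invertible.

Place a \emph{cut} after a singular letter if the product from it up to and including the next singular letter vanishes. Later letters multiply on the left. If a word has at least two cuts, they divide it into arcs. The set of indices carried by an arc is a \emph{block}. Each word thus partitions $I$ into blocks. Write $\varphi_A$, respectively $\psi_A$, for the product along the arc of a block $A$. It has rank one at $\la_0$.

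If there are exactly two blocks $A,A'$, the two products annihilate each other. At $\la_0$ we then have $\varphi_{A'}=\rho\adj\varphi_A$, respectively $\psi_{A'}=\rho'\adj\psi_A$, for a nonzero number $\rho$, respectively $\rho'$.
\begin{itemize}
\item[(II)] For some zero $\la_0$ of $\delta$, both words have at least two cuts, and either
\begin{itemize}
\item[(a)] $A\cup B\ne I$ for every block $A$ of the first word and $B$ of the second, or
\item[(b)] both words have the same two blocks $A,A'$, and $\displaystyle\lim_{\la\to\la_0}\frac{\det\varphi_A}{\det\psi_A}=\frac{\rho'}{\rho}$.
\end{itemize}
\end{itemize}

{\bf End points.} Let $N$ be even, and let $a_0,d_0$ be the coefficients of $\la^{-N}$ in $\SA,\SD$ on $\CR$. Put $\tilde t(z)=\la^Nt$ and $\tilde\delta(z)=q^{-N}\la^{2N}\delta$. Let $\mu=\mu(Z)$ be the $p$-th root of $\La^N\CA$ near $Z=0$ with $\mu(0)=a_0$. Let $E(Z)$ be the matrix of
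\begin{equation}\label{E}
f(z)\mapsto\tilde t(z)f(z)-\mu^{-1}\tilde\delta(z)f(z/q^2)-\mu f(q^2z)
\end{equation}
in the basis $1,z,\dots,z^{p-1}$ of $\BC[z]/(z^p-Z)$. The matrix $E(0)$ is lower triangular, with diagonal entries $(q^{-2k}-1)(a_0q^{2k}-d_0)$ for $0\le k<p$. So its first row vanishes. Let $E'(Z)$ be $E(Z)$ with that row divided by $Z$.
\begin{itemize}
\item[(III)] $N$ is even, $Z=0$ is a scalar point and $\dim\ker E'(0)\ge2$; or the same holds at $Z=\infty$, with $(\la,q)$ replaced by $(1/\la,1/q)$ in the construction.
\end{itemize}

\begin{thm}\label{explicit}
For every $x\in\CP$, an eigenvalue $t$ is degenerate if and only if one of the conditions {\rm(I), (II), (III)} holds.
\end{thm}

The proof is in Appendix B.

\begin{cor}
The representations with non-simple spectrum form a nonempty closed subset of $\CP$ of pure codimension three.
\end{cor}

\begin{proof}
The codimension follows from Step 1, Lemma \ref{small} and the finiteness of $\CX\to\CP$. For an example take $\kappa_n^2=-q$, $v_n=1$, $\xi_n=q^{2n}$ and $\gamma_1=-\gamma_2=1$. On the state with all $\sv_n=1$, each $L_n$ acts as a multiple of $\sigma_1$. So $t=0$ is an eigenvalue.

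Take $\la_0=q^2$. All $2N$ indices lie in $I$, at the points $q^2,q^3,\dots,q^{2N+1}$. As $\mathcal L_n(1)=0$, the first word has a cut inside each site, and its blocks have at most two elements. In the second word adjacent singular letters have product zero, so its blocks have at most $\lceil2N/3\rceil$ elements. Since $2+\lceil2N/3\rceil<2N$, condition (IIa) holds.
\end{proof}

\begin{cor}\label{homog}
The homogeneous untwisted chain, with $\kappa_n=\kappa$ and $\xi_n=u_n=v_n=\gamma_i=1$, has simple spectrum for all but finitely many $\kappa$. For $N$ even this holds in every sector of $\Theta$.
\end{cor}

\begin{proof}
Here $\mathcal L=1+K^2+w\sigma_1$ with $w=\iota K(\La-\La^{-1})$, and $\CM=\mathcal L^N$. Let $K^2\ne-1$. Then $\beta_+$ does not vanish at $0$ or $\infty$. The scalar points are given by $w=(1+K^2)(\zeta-1)/(\zeta+1)$ with $\zeta^N=1$ and $\zeta\neq-1$. As $\kappa\to i$, they all tend to $Z=1$.

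The exceptional values of $\kappa$ form a Zariski closed set. Suppose it is infinite, so that every $\kappa$ is exceptional. By Theorem \ref{simple} and Lemma \ref{cyc}c), some $\tau_t$ then vanishes on the string of a scalar point. Passing to a limit, at $\kappa=i$ some $\Psi_t(1)$ is scalar. But there $\delta=(1-\la^2/q)^N(1-q/\la^2)^N$ vanishes at exactly one point of the string of $1$. So $\Psi_t(1)$ has rank one, a contradiction.
\end{proof}

\subsection{Completeness of the Bethe ansatz}

Let $\Delta\not\equiv0$, and choose $\mu$ as in Theorem \ref{inhom}. Call an even Laurent polynomial $Q$ a \emph{Bethe solution} if it vanishes on no string and the right side of \eqref{itq}, divided by $Q$, belongs to $\CT_x$. When the roots $\la_h$ of $Q$ are simple, this means that the quotient has the prescribed behaviour at $0$ and $\infty$ and that
\begin{equation}
a(\la_h)Q(\la_h/q)+d(\la_h)Q(q\la_h)+F(\la_h^p)=0\qquad\text{for all }h .
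\end{equation}
If $|J|=N$, formula \eqref{Q} gives at most $(p-1)(2m+2)$ roots in $z$.

By Theorem \ref{inhom}, the Bethe solutions correspond one to one to the eigenvalues, and there are $p^g$ of them with multiplicity. A Bethe solution carries exactly one eigenstate \eqref{wave}, up to normalization, unless (I), (II) or (III) holds. In every self-adjoint representation, the number of independent eigenstates it carries is its multiplicity. When $\Delta$ is a square, and in particular when $\Delta\equiv0$, Theorem \ref{hom} gives all the eigenvalues from the homogeneous equation.

\appendix

\section{Dimension estimates}

We prove Lemma \ref{small}. By Lemma \ref{codim}b) we may assume $s(\CM)=1$. Let $Z_0$ be the scalar point. Let $\mathbb V$ be the vector space of all pairs $(t,\delta)$ of even Laurent polynomials with exponents in $[-2m,2m]$ and $[-2N,2N]$. Then $\dim\mathbb V=\dim\CX-g-1$.

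A triple $(t,\delta,Z_0)$ determines $H$ and $\Delta$. It leaves a family of matrices $\CM$ of dimension at most $g$. Indeed, divide $\alpha,\beta_\pm$ by their common factor and use \eqref{mum}. The quotient of $\alpha$ has $g-1$ free coefficients, its extreme ones being fixed up to sign when $N$ is even. If $\beta_+\beta_-\ne0$, factoring this product gives one more parameter. If $\beta_+\beta_-=0$, then $\alpha$ is fixed up to sign and one quotient, with $g$ coefficients, is free.

Consequently, suppose the triples form a family of dimension at most $\dim\mathbb V-c$, and each $\CM$ comes from finitely many of the $x$ considered. Then the codimension in $\CX$ is at least $c+1$. For $\CS$ and $\CX_2$ the finiteness holds by Lemma \ref{codim}a).

\emph{The set $\CS$.} Fix $Z_0$. The equations $\tau_t(q^k\la)=0$ on its string are homogeneous on $\mathbb V$ if $t$ has weight one and $\delta$ has weight two. Every component therefore contains the origin, and its codimension is at least that of the solution set within the subspace $t=0$. There
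\[
\tau_t(q^k\la)=\pm\prod_{i=1}^{(p-1)/2}\delta(q^{k+2i}\la).
\]
Each zero of $\delta$ kills $(p-1)/2$ of these $p$ products, so three zeros are needed. The codimension is at least three. Letting $Z_0$ vary gives $c=2$.

\emph{The set $\CX_1$.} Here $\av\delta$ has a multiple zero at $Z_0$. This is one condition on $\delta$, and it leaves finitely many $Z_0$. For fixed $\delta$, the polynomials $\tau_t(q^k\la)$ have top parts $\prod_{j\ne k}t(q^j\la)$. These have no common factor, so their vanishing imposes at least two conditions on $t$. Thus $c=3$.

If $\av\delta$ has fewer than $2N-1$ distinct zeros in $Z$, then $c=4$. This compensates for the fibres of $\CP\to\mathbb M$, which have dimension at most one.

Otherwise $Z_0$ is the only multiple zero, so every rotation vanishes there. Exactly two factors $\varphi_i,\varphi_j$, with $i<j$, are singular at $Z_0$. The only free parameter in the proof of Lemma \ref{codim}a) is the kernel of $P_i$ at that point. Write $\CM=(Z-Z_0)\CM'$. Up to a unit, $\CM^{(i)}=P_i\CM'\adj P_i$. Its vanishing means that the kernel is an eigenline of $\CM'$. As $s=1$, the matrix $\CM'$ is not scalar there, so there are at most two choices.

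\emph{The set $\CX_2$.} Take $Z_0=0$; the other end is symmetric. By \eqref{mum}, $\La^{2N}\Delta=O(Z^2)$. The constant term gives one condition on $\tilde t(0),\tilde\delta(0)$. It also shows that the constant term $\Phi_0$ of $\La^N\Phi_t$ is not zero. The coefficient $h$ of $Z$ equals $2\Phi_0\Phi_1$ plus a function of $\delta$. Thus $h=\partial h/\partial t_1=0$ on $\CX_2$.

Fix $\tilde t(0)$ and $\tilde\delta(0)$. Then $h$ has degree $p$ in $t_1$, with leading coefficient $2\Phi_0$. When $\tilde t$ and $\tilde\delta$ are linear in $z$, we have $h=2\Phi_0t_1^p-4\tilde\delta'(0)^p$. So the discriminant of $h$ in $t_1$ is not identically zero, and $h=\partial h/\partial t_1=0$ has codimension two. Hence $c=3$. \hfill$\square$

\section{The closure of $\CS$}

By Theorem \ref{simple}, it remains to show that $\overline\CS$ is the set where (I), (II) or (III) holds.

\subsection{Limits of scalar products of matrices}

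A \emph{deformation} of a matrix is a matrix of Puiseux series in $\epsilon$, with nonnegative exponents, which reduces to it at $\epsilon=0$.

\begin{lem}\label{poly}
a) Let $w=w_2w_1\ne0$ be a product of $2\times2$ matrices, and let $e_1,e_2$ be deformations of $\det w_1,\det w_2$. Every deformation of $w$ with determinant $e_1e_2$ is a product of deformations of $w_2,w_1$ with determinants $e_2,e_1$.

b) Let $w_1,\dots,w_k$ have rank one, with $k\ge3$ and $w_{i+1}w_i=0$ cyclically. Let the series $e_i$ have positive orders, each less than the sum of the others, and let $y^2=\prod e_i$. Then the $w_i$ have deformations with determinants $e_i$ and with product $w_k\cdots w_1=y$.
\end{lem}

\begin{proof}
a) If one factor is invertible, deform it with the required determinant and solve for the other. Otherwise write the deformation as $h\diag(1,e_1e_2)h'$ with $h,h'$ of determinant one. Take the factors $h\diag(1,e_2)c$ and $c^{-1}\diag(1,e_1)h'$, with $c\in SL_2(\BC)$. Their values at $\epsilon=0$ prescribe the first row of $c$ and the first column of $c^{-1}$. These have product $1$, so $c$ exists.

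b) Changing bases between the factors and rescaling, we may assume that each $w_i$ is $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. For $k=3$ take
\[
w_i(\epsilon)=\begin{pmatrix}-y/e_{i-1}&-e_i\\1&0\end{pmatrix},\qquad i\in\mathbb Z_3 .
\]
The product is $y$, and $y/e_{i-1}$ has positive order by the triangle inequalities.

For $k>3$, choose a series $e$ such that both $(e_1,e_2,e)$ and $(e,e_3,\dots,e_k)$ satisfy the hypothesis. Each requirement confines the order of $e$ to an open interval, and the two intervals meet by the given inequalities. The case $k=3$ gives $w_2(\epsilon)w_1(\epsilon)=\sigma w'$, where $\sigma^2=e_1e_2/e$ and $w'$ is a deformation of $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ with determinant $e$. Induction gives $w_k(\epsilon)\cdots w_3(\epsilon)w''=y/\sigma$ for another such deformation $w''$. Both $w'$ and $w''$ reduce to $\left(\begin{smallmatrix}0&-e\\1&0\end{smallmatrix}\right)$ by unimodular row and column operations which are trivial at $\epsilon=0$. So $w''=hw'h'$, and we absorb $h,h'$ into $w_2,w_1$.
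\end{proof}

\subsection{Resonant points}

Fix $(x,t)\in\CX$ and a zero $\la_0$ of $\delta$. Let $I_k\subset I$ be the set of indices carried by $\psi(q^k\la)$. Let $\CN$ be the variety of tuples of arbitrary nonzero $2\times2$ matrices $G,\varphi_j,\psi_k$ and nonzero numbers $\omega_k$ such that
\[
\det\psi_k=\omega_k\prod_{j\in I_k}\det\varphi_j,\qquad \prod_k\omega_k=\det G\prod_{j\notin I}\det\varphi_j .
\]
It is smooth, since the determinant is a submersion at every nonzero matrix. Evaluating the two words defines an analytic map $\nu$ from a neighbourhood of $(x,t,\la_0)$ in $\CP\times\BC^g\times\BC^*$ to $\CN$.

Let $\CN^\circ\subset\CN$ be the set where both products equal the same nonzero scalar $y$. Its components have codimension at most six. On its closure $\overline{\CN^\circ}$, all rotations of both products are scalar.

\begin{lem}\label{clos}
The point $\nu(x,t,\la_0)$ lies in $\overline{\CN^\circ}$ if and only if {\rm(II)} holds at $\la_0$.
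\end{lem}

\begin{proof}
\emph{Necessity.} A word with at most one cut has a rotation whose product has rank one. So both words have at least two cuts. Suppose that $A\cup B=I$. Let $\varphi_{A'},\psi_{B'}$ be the products along the complementary arcs. On $\CN^\circ$ we have
\[
\adj\varphi_A\otimes\psi_B=\frac{\det\varphi_A}{\det\psi_{B'}}\;\varphi_{A'}\otimes\adj\psi_{B'} .
\]
The fraction is a unit times $\prod_{j\in A\cap B}\det\varphi_j$, so the identity extends to the closure. At our point the left side is not zero. Hence $A\cap B=\emptyset$, and neither complementary arc has a cut in its interior. So both words have the two blocks $A$ and $A'=B$, and the identity is the equality in (IIb).

\emph{Sufficiency.} We first choose positive rational weights $l_j$, $j\in I$. We require that a block has exactly half of the total weight if its word has two blocks, and less than half otherwise. In case (b), give $A$ and $A'$ equal weight.

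In case (a), form the bipartite graph whose vertices are the blocks and whose edges are the elements of $I$. Suppose both words have at least three blocks. Then no two vertices cover all the edges, so by K\"onig's theorem there are three disjoint edges. Give them weight one, and give the others a small weight.

Suppose instead that one word has two blocks. By (a), each of them meets at least two blocks of the other word. Give each total weight one, shared equally among the blocks it meets. If the other word has two blocks, each receives weight one. If it has more, each receives at most one. Equality then occurs only when each of the two blocks meets exactly two, for the single block they both meet. In that case move a little weight away from it.

Now keep the $\omega_k$ and the determinants of the invertible letters fixed. Prescribe $\det\varphi_j=\zeta_j\epsilon^{l_j}$ for $j\in I$, and put $y=\epsilon^{\frac12\sum l_j}$. We require that $y^2$ is the total determinant, which fixes $\prod_I\zeta_j$. If the first word has two blocks $A,A'$, we also require $y/\det\varphi_A=\rho$, which fixes $\prod_A\zeta_j$. We do the same for the second word, with a block $B$. In case (a), the indicator functions of the sets involved among $I,A,B$ are linearly independent, so nonzero $\zeta_j$ exist. In case (b) the last two requirements coincide.

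For a word with two blocks, deform $\varphi_A$ with the prescribed determinant and put $\varphi_{A'}=\rho\adj\varphi_A$, and likewise for $\psi$. For a word with more blocks, apply Lemma \ref{poly}b) to the products along the arcs. By Lemma \ref{poly}a) these deformations lift to the individual letters. We obtain a formal arc in $\CN$ through our point with generic point in $\CN^\circ$.
\end{proof}

If $(x,t)$ is a limit of points satisfying (I) at values of $\la$ tending to $\la_0$, then (II) holds by Lemma \ref{clos}. As (I) is invariant under $\la\to q\la$, this covers every limit point on a string which contains a zero of $\delta$. A limit at any other point of $\BC^*$ satisfies (I) itself.

Conversely, assume (II), and put $\CZ=\nu^{-1}(\overline{\CN^\circ})$. It contains $(x,t,\la_0)$. Its components have codimension at most six, because $\CN$ is smooth. At a nonzero scalar matrix $y$ one has $d\tr=y^{-1}d\det$, and on $\CN$ the two products have equal determinants. So the difference of their traces vanishes, with its differential, on $\overline{\CN^\circ}$. Hence $\Phi_t-H$ has a multiple zero along $\CZ$, and Lemma \ref{count} applies.

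The part of $\CZ\cap(\CX\times\BC)$ where $\av\delta(\La)=0$ projects to $\CX_1$ with finite fibres. By Lemma \ref{small} it contains no component. The remaining points satisfy (I), so $(x,t)\in\overline\CS$.

\subsection{End points}

We treat $Z=0$; the other end is symmetric. For $Z\ne0$, evaluation on the string turns \eqref{E} into a matrix \eqref{D}, with its $k$-th row multiplied by $(q^k\la)^N$ and with $\prod d_k=\CA$. Lemma \ref{cyc} shows that
\begin{equation}\label{detE}
\det E'=\La^{N-2}(\Phi_t-H)+\beta_+\beta_-/\mu^p ,
\end{equation}
and that $\dim\ker E'\ge2$ exactly when $\Psi_t$ is the scalar $\CA$. Therefore a limit of (I) with $Z\to0$ satisfies (III).

Conversely, assume (III). Then a second diagonal entry of $E(0)$ vanishes, so $d_0=q^{2j}a_0$ with $0<j<p$. The remaining diagonal entries are not zero. Near $(x,t,0)$, let $S$ be the Schur complement of $E'$ on the indices $0,j$. Define $\CZ$ by the six equations
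\[
\alpha(Z)=\beta_+(Z)=\beta_-(Z)=S_{00}=S_{0j}=S_{j0}=0 .
\]
It contains $(x,t,0)$. We claim that $S_{jj}=0$ on $\CZ$ near this point.

At $Z=0$, the entry $S_{jj}$ is the $j$-th diagonal entry of $E(0)$. It vanishes, because $\alpha(0)=0$ forces $d_0=q^{2j}a_0$ nearby.

At $Z\ne0$, let $\mu$ vary in \eqref{E} with everything else fixed. Then $\det E=\La^N\Phi_t-\mu^p-\mu(Z)^{2p}\mu^{-p}$, whose derivative vanishes at $\mu=\mu(Z)$. In the Schur complement of $E$, the off-diagonal entries vanish there. The $(0,0)$ entry has a simple zero, since its derivative is close to $(d_0-a_0)/a_0\ne0$. So $S_{jj}=0$.

Thus $\dim\ker E'\ge2$ on $\CZ$, and all first derivatives of $\det E'$ vanish there. By \eqref{detE}, Lemma \ref{count} applies. The same formula shows that $\partial\Phi_1/\partial t_1=0$ on the part $Z=0$ of $\CZ\cap(\CX\times\BC)$. That part therefore lies in $\CX_2\times\{0\}$, and by Lemma \ref{small} it contains no component. The remaining points satisfy (I), so $(x,t)\in\overline\CS$. This completes the proof of Theorem \ref{explicit}. \hfill$\square$

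\end{document}
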